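\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fF}{\mathfrak F}
\newcommand{\tB}{\widetilde B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\IC}{IC}
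\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Springer correspondence for $(\SL(N),\SO(N))$]
{A short proof of the Springer correspondence for $(\SL(N),\SO(N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Springer correspondence for the symmetric pair
$(\SL(N),\SO(N))$, a theorem of Chen, Vilonen and Xue. In place of nearby cycles
we use a bound on the poles of sections of a $\cD$-module, which is checked on
$2\times2$ matrices. It shows that one quadratic relation on the monodromy of a
local system forces the Fourier transform of its IC-extension to have nilpotent
support.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the Fourier transforms of the simple $\SO(N)$-equivariant
perverse sheaves on the cone of nilpotent symmetric matrices. For a reductive Lie
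algebra, the analogous question leads to Springer theory and to representations of
Weyl groups \cite{HK,Br}. Various symmetric pairs were considered by Grinberg
\cite{G}, Henderson \cite{H} and Lusztig \cite{L}. For the split pair
$(\SL(N),\SO(N))$ the answer is due to Chen, Vilonen and Xue
\cite[Theorem 4.1]{CVX}. The Fourier transforms are the IC sheaves of an explicit
list of local systems, built from representations of symmetric groups and of their
Hecke algebras at $q=-1$. We reprove this result in full as Theorem~\ref{main}.

The argument in \cite{CVX} has three steps. One constructs the sheaves with full
support, obtains the others by parabolic induction, and counts. The first step is
the deep one. It rests on the theorem of Grinberg, Vilonen and Xue \cite{GVX},
which identifies the Fourier transform of a nearby cycle sheaf as an IC sheaf and
computes its monodromy by Picard--Lefschetz theory. Later work of Liu, Tsai,
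Vilonen and Xue \cite{LTVX} shows without counting that the list of cuspidal
sheaves is complete, but it too is built on nearby cycles.

We keep the three steps and replace the first by a direct argument
(Proposition~\ref{criterion}). Near a diagonal matrix with exactly one double
eigenvalue, the discriminant is a normal crossing divisor $zw=0$. For the local
systems on the list, the monodromies around the two branches satisfy
\[
(T_z-1)(T_w-1)=0 .
\]
Because of this relation, a section of the minimal extension contains no monomial
$z^aw^b$ with $a$ and $b$ both negative. Fixing its $\SO(N)$-type bounds $|a-b|$.
So sections of a fixed type have bounded poles on the diagonal matrices, and hence
their degrees are bounded below. The invariant differential operators with
constant coefficients preserve the type and lower the degree, so they act locally
nilpotently. This says that the Fourier transform has nilpotent support.

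The second step also becomes shorter. We only need to exhibit each sheaf as a
composition factor of an induced complex, so the smallness estimates of
\cite[\S3]{CVX} can be dropped. We use no result of \cite{CVX}, and we refer to
\cite{GVX} only to compare conventions. The outside inputs are the
Riemann--Hilbert correspondence, standard properties of the Fourier transform,
Springer theory for $\mathfrak{gl}(m)$, and the classifications of nilpotent orbits
and of simple Hecke modules. They are stated where they are introduced.

Let us indicate what is borrowed. The list of sheaves, the parabolic subgroups and
the count come from \cite{CVX}. The idea of passing from a Hecke relation in
codimension one to a module whose grading is bounded below comes from rational
Cherednik algebras. It appears in Losev's proof that the KZ functor of \cite{GGOR}
is essentially surjective \cite{Lo}, and earlier in work of Wilcox \cite{W}. The use
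of $\cD$-modules in Springer theory goes back to Hotta and Kashiwara \cite{HK}. On
symmetric spaces it is developed by Bellamy, Nevins and Stafford \cite{BNS}, by way
of invariant sections and radial parts, and the equation $\partial_z\partial_w=0$
used below is their basic example \cite[\S2]{BNS}. Reduction to rank one is also
central in \cite{GVX,VX}. What is new here, as far as we know, is the pole bound for
sections of arbitrary $\SO(N)$-type (Lemma~\ref{poles}) and its use as a substitute
for nearby cycles.

Section~\ref{sec-pre} fixes notation and introduces the representations that occur.
Section~\ref{sec-full} treats the sheaves with full support, and
Section~\ref{sec-ind} treats parabolic induction. The theorem is stated and proved
in Section~\ref{sec-main}.

\section{Preliminaries}\label{sec-pre}

Varieties and coefficients are complex, and functors are derived. Our notation
follows \cite{CVX} where possible.

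\subsection{The symmetric pair}\label{ssec-pair}
Let $N\geq2$, let $K=\SO(N)$, and let $\fg_1=\mathfrak{sl}(N)_1$ be the space of
traceless symmetric matrices, identified with its dual by the trace form. Let
$\cN_1\subset\fg_1$ be the nilpotent cone, and let $\fa\subset\fg_1$ consist of the
diagonal matrices $\diag(x_1,\dots,x_N)$. Write $\delta$ for the discriminant of the
characteristic polynomial, and put $\fg_1^{rs}=\{\delta\neq0\}$ and
$\fa^{rs}=\fa\cap\fg_1^{rs}$. The set of isomorphism classes of simple
$K$-equivariant perverse sheaves on $\cN_1$ is denoted by $\cA_N$.

Jordan type gives a bijection from the $\mathrm O(N)$-orbits in $\cN_1$ to the
partitions of $N$; see \cite{S,O}. If the part $i$ occurs $r_i$ times, the
centralizer in $\mathrm O(N)$ has reductive quotient $\prod_i\mathrm O(r_i)$, on
which the determinant is $\prod_i\det(g_i)^i$. Consider a partition with $f$
different part sizes. If it has an odd part, it therefore gives one $K$-orbit, with
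$2^{f-1}$ irreducible equivariant local systems. Otherwise it gives two $K$-orbits,
with $2^f$ each.

\subsection{Representations of the equivariant fundamental group}
Choose a real base point in $\fa$ with $x_1>\dots>x_N$. Since
$\fg_1^{rs}=K\times^{N_K(\fa)}\fa^{rs}$, we have
\[
\tB_N:=\pi_1^K(\fg_1^{rs})=N_K(\fa)\times_{S_N}B_N ,
\]
where $B_N$ is the braid group. The kernel of $\tB_N\to B_N$ is the group $I_N$ of
diagonal matrices in $K$. Let $\tau_{ij}\in I_N$ have entries $-1$ exactly in
positions $i$ and $j$, and put $\tau_i=\tau_{i,i+1}$.

We lift the standard generator $\sigma_i\in B_N$ to $\tB_N$ by pairing it with a
rotation through $\pm\pi/2$ in the coordinate plane $(i,i+1)$. The two lifts commute
and differ by $\tau_i$. For any choice of signs these rotations satisfy the braid
relations. We fix a choice and obtain $\tB_N=I_N\rtimes B_N$. The splittings defined
by Kostant--Rallis slices are of this kind \cite[\S2.4]{GVX}. We put
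$\tB_0=\tB_1=1$.

The Hecke algebra $\cH_{k,-1}$ is the quotient of $\bC[B_k]$ by the relations
$(\sigma_i-1)^2=0$. By Dipper and James \cite{DJ}, its simple modules $D_\mu$ are
indexed by the partitions $\mu$ of $k$ into distinct parts.

For $0\leq k\leq N/2$, let $\chi_k$ be the character of $I_N$ given by the product of
the first $k$ entries. Give the first $k$ strands one colour and the others a second
colour. Then $\chi_k(\tau_{ij})=1$ exactly when $i$ and $j$ have the same colour. Let
$B_{k,N-k}\subset B_N$ be the group of braids that preserve the colours. Erasing one
colour or the other gives a surjection
\[
B_{k,N-k}\longrightarrow B_k\times B_{N-k}.
\]
It takes the $\sigma_i$, $i\neq k$, to the standard generators and $\sigma_k^2$ to
$1$, so it induces the quotient map used in \cite{CVX}. For partitions $\mu^1$ of $k$
and $\mu^2$ of $N-k$ into distinct parts, set
\[
V_{\mu^1,\mu^2}=\Ind_{I_N\rtimes B_{k,N-k}}^{\tB_N}
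\bigl(\chi_k\otimes D_{\mu^1}\otimes D_{\mu^2}\bigr).
\]

\begin{lemma}\label{reps}
{\rm(1)} If $\mu^1\neq\mu^2$, then $V_{\mu^1,\mu^2}$ is irreducible and depends only
on the unordered pair $\{\mu^1,\mu^2\}$. The representation $V_{\mu,\mu}$ is a sum of
two irreducibles $V^\I_{\mu,\mu}$ and $V^\II_{\mu,\mu}$. There are no further
isomorphisms among these irreducibles.

{\rm(2)} On each of these representations we have
\begin{equation}\label{relation}
(\sigma_1-1)(\sigma_1\tau_1-1)=0 .
\end{equation}
\end{lemma}

\begin{proof}
(1) The $\chi_k$ lie in distinct $B_N$-orbits. The stabilizer of $\chi_k$ is
$B_{k,N-k}$ unless $k=N/2$. In that case it contains $B_{k,k}$ with index two, and
the braid that passes one block of strands over the other interchanges the factors of
$B_k\times B_k$. The modules $D_{\mu^1}\otimes D_{\mu^2}$ are irreducible and
distinct, so Clifford theory gives the claim.

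(2) Consider a vector $b\otimes v$ with $b\in B_N$ and
$v\in D_{\mu^1}\otimes D_{\mu^2}$. The braid $\beta=b^{-1}\sigma_1b$ is a half twist
along an arc joining two marked points $i,j$, and $b^{-1}\tau_1b=\tau_{ij}$.

If $i$ and $j$ have the same colour, then $\tau_1$ fixes $b\otimes v$. The image of
$\beta$ in $B_k\times B_{N-k}$ is a half twist in one factor, so it is conjugate to a
standard generator. Hence $(\sigma_1-1)^2$ kills $b\otimes v$.

If the colours differ, then $\tau_1$ acts on $b\otimes v$ by $-1$. The braid
$\beta^2$ becomes trivial when either colour is erased. Hence
$(\sigma_1-1)(-\sigma_1-1)=1-\sigma_1^2$ kills $b\otimes v$.
\end{proof}

\subsection{Fourier transform and $\cD$-modules}\label{ssec-FT}
The Fourier transform $\fF$ is a perverse t-exact self-equivalence of the category of
monodromic complexes on $\fg_1$. It respects $K$-equivariance, and its square is
pull-back by $-1$ \cite[\S6]{Br}. Following Lusztig \cite{L}, call a monodromic complex
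\emph{anti-orbital} if its Fourier transform is supported on the nilpotent cone. Thus
$\fF$ maps $\cA_N$ bijectively onto the set of simple $K$-equivariant anti-orbital
perverse sheaves. By exactness, every composition factor of the perverse cohomology of
an anti-orbital complex is anti-orbital.

Let $\cD$ be the Weyl algebra of $\fg_1$. We use the following standard facts about a
local system $\cL$ on $\fg_1^{rs}$. For (a)--(c) see \cite{De} and
\cite[Chapters 3, 5 and 7]{HTT}. For (d) see \cite[\S7]{Br}.

\begin{enumerate}
\item[(a)] The local system $\cL$ is the sheaf of horizontal sections of a unique
algebraic vector bundle with a regular flat connection. This correspondence is an
equivalence, compatible with pull-backs, duals and tensor products. Let $E$ be the
$\cD$-module of algebraic sections of the bundle. If $\cL$ is equivariant for a
connected algebraic group, then the group acts locally finitely on $E$, and its Lie
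algebra acts by the corresponding vector fields.

\item[(b)] Suppose that $\{\delta=0\}$ is $\{zw=0\}$ in analytic coordinates near a
point $s$. Let $\cO_s$ be the ring of holomorphic germs at $s$, and let $\Lambda$ be a
nearby stalk of $\cL$. Let $R_z,R_w$ be commuting operators on $\Lambda$ such that
$e^{-2\pi iR_z}$ and $e^{-2\pi iR_w}$ are the monodromies around the two branches. Then
the germ of $E$ at $s$ is isomorphic to $\cO_s[1/zw]\otimes\Lambda$ with the connection
$d+R_z\,dz/z+R_w\,dw/w$.

\item[(c)] If $\cL$ is irreducible, then $E$ has a simple $\cD$-submodule $M$ contained
in every nonzero submodule, the minimal extension. It corresponds to $\IC(\fg_1,\cL)$
under the Riemann--Hilbert correspondence.

\item[(d)] If the Euler vector field acts locally finitely on $M$, then
$\fF\IC(\fg_1,\cL)$ corresponds, up to pull-back by $-1$, to the algebraic Fourier
transform $\widehat M$. This is the vector space $M$, with a homogeneous polynomial $p$
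acting, up to sign, as the constant coefficient operator $\partial(p)$.
\end{enumerate}

\section{Sheaves with full support}\label{sec-full}

In this section $\cL$ is an irreducible $K$-equivariant local system on $\fg_1^{rs}$
whose monodromy satisfies \eqref{relation}. As $K$ is connected, $\cL$ is also
irreducible as an ordinary local system.

\begin{proposition}\label{criterion}
The sheaf $\IC(\fg_1,\cL)$ is anti-orbital.
\end{proposition}

Let $M\subset E$ be as in \S\ref{ssec-FT}. The submodule $M$ is $K$-stable, since it is
the only simple one. Let $E^\vee$ be the module of sections of the dual connection. The
pairing
\[
\langle\ ,\ \rangle:E\times E^\vee\longrightarrow\bC[\fg_1^{rs}]
\]
is horizontal and $K$-equivariant. We deduce the proposition from the following bound,
whose point is that $c$ does not depend on $\phi$.

\begin{lemma}\label{poles}
Let $F\subset M$ and $F'\subset E^\vee$ be finite-dimensional $K$-stable subspaces.
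There is an integer $c\geq0$ with the following property. For every $K$-equivariant
linear map $\phi:F\to M$ and all $u\in F$, $v\in F'$, the function
$\langle\phi(u),v\rangle|_{\fa^{rs}}$ has a pole of order at most $c$ along each
hyperplane $x_i=x_j$.
\end{lemma}

\subsection{Proof of Lemma~\ref{poles}}
For fixed $\phi$ the functions $\langle\phi(u),v\rangle$ span a $K$-stable space, and
$N_K(\fa)$ permutes the hyperplanes transitively. It is therefore enough to treat
$x_1=x_2$, and we may do so near a real point $s\in\fa$ with $s_1=s_2>s_3>\dots>s_N$.

\smallskip\noindent\emph{Coordinates.}
Let $S$ be the centralizer of $s$ in $\fg_1$. Its elements are
\[
y+\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix}\oplus0_{N-2},
\qquad y\in\fa,\quad y_1=y_2 .
\]
Put $z=\alpha+i\beta$ and $w=\alpha-i\beta$. The subspace $\fa\subset S$ is given by
$z=w$, and on it $z=(x_1-x_2)/2$. Rotation through $\vartheta$ in the plane $(1,2)$
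fixes $y$ and sends $(z,w)$ to $(e^{2i\vartheta}z,e^{-2i\vartheta}w)$.

Let $\mathfrak q$ be the space of antisymmetric matrices with zero $(1,2)$ entry. The
operator $\operatorname{ad}s$ maps $\mathfrak q$ isomorphically onto a complement of $S$
in $\fg_1$. So the map $\mathfrak q\times S\to\fg_1$,
$(\eta,x)\mapsto e^{\eta}xe^{-\eta}$, gives analytic coordinates $(z,w,y,\eta)$ near
$s$. The first two eigenvalues are $y_1\pm\sqrt{zw}$, so $\delta$ is $zw$ times a unit.

\smallskip\noindent\emph{Monodromy.}
The path $(z,w)=(\epsilon e^{\pi it},\epsilon e^{\pi it})$, $0\leq t\leq1$, lies in
$\fa^{rs}$ and represents the braid $\sigma_1$. Rotating it through $\pi t/2$, or
through $-\pi t/2$, gives the loop
\[
(\epsilon e^{2\pi it},\epsilon),\qquad\text{or}\qquad(\epsilon,\epsilon e^{2\pi it}).
\]
Thus the monodromies $T_z,T_w$ around the two branches are $\sigma_1$ and
$\sigma_1\tau_1$ in some order, and \eqref{relation} reads $(T_z-1)(T_w-1)=0$.

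Take logarithms of $T_z$ and $T_w$ with the convention $\log1=0$. By interpolation,
$\log T$ is then a polynomial in $T$ divisible by $T-1$. So in (b) we may choose the
residues with $R_zR_w=0$. For a constant section $\ell\in\Lambda$ we get
\[
\partial_z\partial_w\ell=\frac{R_zR_w\ell}{zw}=0,\qquad
\partial_z^a\ell\in z^{-a}\Lambda,\qquad\partial_w^b\ell\in w^{-b}\Lambda ,
\]
and the derivatives in $y$ and $\eta$ kill $\ell$. Writing $\cD_s$ for the germs of
holomorphic differential operators at $s$, we conclude that
\[
\cO_s\otimes\Lambda\ \subset\ \cD_s\Lambda\ \subset\
\bigl(\cO_s[1/z]+\cO_s[1/w]\bigr)\otimes\Lambda .
\]
The elements of $E$ whose germ lies in $\cD_s\Lambda$ form a $\cD$-submodule. It is
nonzero, because a large power of $\delta$ moves any section into it. By (c) it contains
$M$. Hence, in the Laurent expansion
\[
\phi(u)|_S=\sum_{a,b}u_{ab}(y)\,z^aw^b
\]
with $\Lambda$-valued coefficients,
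\begin{equation}\label{corner}
u_{ab}\neq0\quad\Longrightarrow\quad\max(a,b)\geq0 .
\end{equation}

\smallskip\noindent\emph{Weights.}
Let $h\in\mathfrak{so}(2)\subset\operatorname{Lie}K$ be the element whose vector field,
which is tangent to $S$, equals $z\partial_z-w\partial_w$ there. It is diagonalizable on
$F$, so we may assume that $hu=\kappa u$, with $\kappa$ in a finite set determined by
$F$. Then $h\phi(u)=\kappa\phi(u)$, which gives
\[
(a-b+R_z-R_w)\,u_{ab}=\kappa\,u_{ab}.
\]
If $u_{ab}\neq0$, then $\kappa-a+b$ is an eigenvalue of $R_z-R_w$. So $|a-b|\leq c_0$
for a constant $c_0$ independent of $\phi$. Together with \eqref{corner} this yields
\[
a+b=2\max(a,b)-|a-b|\geq-c_0 .
\]
Setting $z=w$, we see that $\phi(u)|_{\fa}$ has a pole of order at most $c_0$ along
$x_1=x_2$, with respect to the frame $\Lambda$. The elements of the finite-dimensional
space $F'$ have poles of bounded order with respect to the dual frame. The lemma
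follows.\qed

\subsection{Proof of Proposition~\ref{criterion}}
The loop $t\mapsto e^{2\pi it}x$ is central in $\pi_1(\fg_1^{rs})$, so it acts on $\cL$
by a scalar. After tensoring with the rank one local system of a suitable complex power
of $\delta$, this scalar becomes $1$ and $\cL$ becomes $\bC^*$-equivariant. By (a), the
module $E$ is therefore graded by the eigenvalues of the Euler vector field. The same
holds for $M$ and $E^\vee$, and the graded pieces are $K$-stable.

Choose a nonzero finite-dimensional $K$-stable subspace $F\subset M$, homogeneous of some
degree $d$. Choose a finite-dimensional, graded, $K$-stable subspace $F'\subset E^\vee$
that generates $E^\vee$ over $\bC[\fg_1^{rs}]$. Let $c$ be given by Lemma~\ref{poles}.

Let $p\in\bC[\fg_1]^K$ be homogeneous. The map $\partial(p):F\to M$ is $K$-equivariant.
So for $u\in F$, and $v\in F'$ homogeneous, the function
\[
\prod_{i<j}(x_i-x_j)^c\cdot\langle\partial(p)u,v\rangle\big|_{\fa^{rs}}
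\]
is a polynomial on $\fa$. It is homogeneous of degree
\[
c\tbinom N2+d+\deg v-\deg p .
\]
Only finitely many values of $\deg v$ occur. Hence, once $\deg p$ is large enough, all
the functions $\langle\partial(p)u,v\rangle$ vanish on $\fa^{rs}$. Their span is
$K$-stable and $K\cdot\fa^{rs}=\fg_1^{rs}$, so they vanish identically. As $F'$
generates $E^\vee$, this gives $\partial(p)F=0$.

The simple module $\widehat M$ is generated by $F$, which is killed by all homogeneous
invariant polynomials of large degree. The common zero set of these polynomials is
$\cN_1$. So $\widehat M$ is supported on $\cN_1$, and (d) finishes the proof.\qed

\section{Parabolic induction}\label{sec-ind}

Fix an isotropic subspace $U\subset\bC^N$ of dimension $m\geq1$. Up to the action of $K$
there is one choice if $m<N/2$. There are two, labelled by $\omega=\I,\II$, if
$m=N/2=:n$. Let $P_K\subset K$ and $\fp_1\subset\fg_1$ be the stabilizers of $U$. Put
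\[
L_K=\GL(m)\times\SO(N-2m),\qquad
\fl_1=\mathfrak{gl}(m)\oplus\mathfrak{sl}(N-2m)_1 ,
\]
with $\mathfrak{gl}(m)$ replaced by $\mathfrak{sl}(m)$ when $N=2m$. The group $P_K$ is
connected, with reductive quotient $L_K$. Let $\pr:\fp_1\to\fl_1$ send $x$ to the pair
formed by $x|_U$ and the traceless part of the operator induced on $U^\perp/U$. This is a
linear surjection, and $x$ is nilpotent if $\pr(x)$ is. Let $\fl_1^{rs}$ be the set where
both components are regular semisimple, so that
$\pi_1^{L_K}(\fl_1^{rs})=B_m\times\tB_{N-2m}$.

Consider the proper map
\[
\check\pi:K\times^{P_K}\fp_1\longrightarrow\fg_1,\qquad(k,x)\mapsto kxk^{-1}.
\]
For an $L_K$-equivariant complex $A$ on $\fl_1$, the complex $\pr^*A$ defines a
$K$-equivariant complex on $K\times^{P_K}\fp_1$. Its direct image under $\check\pi$ is,
up to shift, the induced complex $\Ind A$. For monodromic $A$ one has
$\fF\Ind A\cong\Ind\fF A$ up to shift \cite{H,L}. As $\pr^{-1}$ preserves nilpotence, it
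follows that $\Ind A$ is anti-orbital whenever $A$ is.

Suppose that $x\in\fg_1$ has $m$ Jordan blocks of size two and $N-2m$ of size one, with
pairwise distinct eigenvalues. Its nilpotent part is symmetric of square zero, so the
image $U(x)$ of the nilpotent part is isotropic of dimension $m$. Let $Y$ be the set of
such $x$ with $U(x)\in K\cdot U$, and put $\fp_1^r=\fp_1\cap Y$.

\begin{lemma}\label{birational}
The set $\fp_1^r$ is open and dense in $\pr^{-1}(\fl_1^{rs})$, and $\check\pi$ restricts
to an isomorphism $\check\pi^{-1}(Y)=K\times^{P_K}\fp_1^r\to Y$.
\end{lemma}

\begin{proof}
Let $x$ have the above Jordan type, and let $U'$ be an $x$-stable isotropic subspace of
dimension $m$. The generalized eigenspaces of $x$ are mutually orthogonal, hence
nondegenerate, and $U'$ is the sum of its intersections with them. Such an intersection
is zero for a block of size one, and lies in the eigenline for a block of size two. So
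$U'=U(x)$.

Thus $x\mapsto(U(x),x)$ inverts $\check\pi$ over $Y$. It is a morphism: if $f_x$ is the
characteristic polynomial and $g_x=f_x/\gcd(f_x,f_x')$, then $g_x$ has constant degree on
$Y$ and $U(x)$ is the image of $g_x(x)$.

For $x\in\fp_1$ we have $f_x=f^2g$, where $f$ and $g$ are the characteristic polynomials
on $U$ and $U^\perp/U$. Such an $x$ lies in $Y$ exactly when it is cyclic and $fg$ is
squarefree. These are open conditions, and they imply $\pr(x)\in\fl_1^{rs}$. They are
satisfied by a suitable orthogonal sum of a diagonal matrix and $m$ Jordan blocks on
hyperbolic planes, each meeting $U$ in its eigenline.
\end{proof}

Since $\check\pi$ is proper, the lemma shows that $Y$ is a smooth, irreducible, open
subset of $\overline Y=\operatorname{Im}\check\pi$. In the notation of \cite{CVX}, the
pair $Y\subset\overline Y$ is $Y_m^r\subset\fg_1^m$ if $m<N/2$, and
$Y_n^{r,\omega}\subset\fg_1^{n,\omega}$ if $m=n$. We also put $Y_0^r=\fg_1^{rs}$ and
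$\fg_1^0=\fg_1$.

The set $\fp_1^r$ is dense and open in a vector bundle over $\fl_1^{rs}$, and $P_K$ is
connected. We therefore have a surjection
\begin{equation}\label{surj}
\pi_1^K(Y)=\pi_1^{P_K}(\fp_1^r)\twoheadrightarrow
\pi_1^{L_K}(\fl_1^{rs})=B_m\times\tB_{N-2m}.
\end{equation}

\begin{proposition}\label{induction}
Let $\cK$ be an irreducible $L_K$-equivariant local system on $\fl_1^{rs}$, and let $\cT$
be the local system on $Y$ obtained from it by \eqref{surj}. If $\IC(\fl_1,\cK)$ is
anti-orbital, then so is $\IC(\overline Y,\cT)$.
\end{proposition}

\begin{proof}
The complex $\Ind\IC(\fl_1,\cK)$ is anti-orbital and supported on $\overline Y$. By
Lemma~\ref{birational}, its restriction to the open subset $Y$ is a shift of the
irreducible local system $\cT$. So $\IC(\overline Y,\cT)$ is a composition factor of one
of its perverse cohomology sheaves.
\end{proof}

\section{The Springer correspondence}\label{sec-main}

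Consider triples of partitions $(\nu;\mu^1,\mu^2)$ such that $\mu^1$ and $\mu^2$ each have
distinct parts and
\[
2|\nu|+|\mu^1|+|\mu^2|=N .
\]
We form the set $\Sigma_N$ by identifying $(\nu;\mu^1,\mu^2)$ with $(\nu;\mu^2,\mu^1)$,
and by taking each triple $(\nu;\mu,\mu)$ twice, with a label $\omega=\I,\II$. We always
arrange that $|\mu^1|\leq|\mu^2|$.

Put $m=|\nu|$, and let $\rho_\nu$ be the irreducible representation of $S_m$ attached to
$\nu$, regarded as a representation of $B_m$. For $m<N/2$, let $\cT(\nu;\mu^1,\mu^2)$ and
$\cT(\nu;\mu,\mu)^\omega$ be the local systems on $Y_m^r$ obtained by \eqref{surj} from
$\rho_\nu\boxtimes V_{\mu^1,\mu^2}$ and $\rho_\nu\boxtimes V_{\mu,\mu}^\omega$. Here
\eqref{surj} is the identity if $m=0$, and $V_{\emptyset,(1)}$ is trivial. For
$m=N/2=n$, let $\cT(\nu;\emptyset,\emptyset)^\omega$ be the local system on
$Y_n^{r,\omega}$ obtained from $\rho_\nu$.

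\begin{theorem}[Chen--Vilonen--Xue]\label{main}
The Fourier transform is a bijection from $\cA_N$ onto the set of the following sheaves,
indexed by $\Sigma_N$:
\[
\begin{array}{ll}
\IC\bigl(\fg_1^m,\cT(\nu;\mu^1,\mu^2)\bigr),
 & |\nu|=m<N/2,\quad\mu^1\neq\mu^2;\\[3pt]
\IC\bigl(\fg_1^m,\cT(\nu;\mu,\mu)^\omega\bigr),
 & |\nu|=m<N/2,\quad\omega=\I,\II;\\[3pt]
\IC\bigl(\fg_1^{n,\omega},\cT(\nu;\emptyset,\emptyset)^\omega\bigr),
 & |\nu|=n=N/2,\quad\omega=\I,\II.
\end{array}
\]
The last two families occur only when $N$ is even.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
The listed sheaves are simple and pairwise non-isomorphic. Indeed, the sets $Y_m^r$ and
$Y_n^{r,\omega}$ are disjoint, and each is open in its irreducible closure, so their
closures are distinct. For a fixed support the claim follows from Lemma~\ref{reps}(1) and
the surjectivity of \eqref{surj}.

Next we show that they are anti-orbital. For $m=0$ this is Lemma~\ref{reps}(2) combined
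with Proposition~\ref{criterion}. For $m\geq1$, the IC sheaf on $\fl_1$ from which we
start is an external product. Its first factor is the IC sheaf of $\rho_\nu$ on
$\mathfrak{gl}(m)$ or $\mathfrak{sl}(m)$, which is anti-orbital by classical Springer
theory \cite{HK,Br}. Its second factor is anti-orbital by the case $m=0$ for
$\SO(N-2m)$; there is nothing to check if $N-2m\leq1$. The Fourier transform commutes
with external products, so Proposition~\ref{induction} applies.

Thus $\fF^{-1}$ embeds $\Sigma_N$ in $\cA_N$, and it remains to compare cardinalities.
Define $a(j)$ by
\[
\sum_{j\geq0}a(j)t^j=\prod_{r\geq1}\Bigl(1+\frac{2t^r}{1-t^r}\Bigr)
=\prod_{r\geq1}\frac{1+t^r}{1-t^r},
\]
and put $a(j)=0$ if $j$ is not an integer. Then $a(j)$ counts the partitions of $j$, each
with weight $2^f$, where $f$ is the number of different part sizes. By
\S\ref{ssec-pair}, a partition of $N$ contributes $\frac12\cdot2^f$ to $|\cA_N|$, and a
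further $\frac32\cdot2^f$ if all its parts are even. Hence
\[
|\cA_N|=\tfrac12\,a(N)+\tfrac32\,a(N/2).
\]
On the other side, the ordered triples $(\nu;\mu^1,\mu^2)$ and the triples
$(\nu;\mu,\mu)$ have the generating functions
\[
\prod_{r\geq1}\frac{(1+t^r)^2}{1-t^{2r}}=\prod_{r\geq1}\frac{1+t^r}{1-t^r}
\qquad\text{and}\qquad
\prod_{r\geq1}\frac{1+t^{2r}}{1-t^{2r}} .
\]
Their numbers are therefore $a(N)$ and $a(N/2)$, and
\[
|\Sigma_N|=\tfrac12\bigl(a(N)-a(N/2)\bigr)+2\,a(N/2)=|\cA_N| .
\]
This proves the theorem.\qed

\medskip
The theorem and Lemma~\ref{reps}(2) give the converse of Proposition~\ref{criterion}.

\begin{corollary}
Let $\cL$ be an irreducible $K$-equivariant local system on $\fg_1^{rs}$. The Fourier
transform of $\IC(\fg_1,\cL)$ is supported on $\cN_1$ if and only if the monodromy of
$\cL$ satisfies $(\sigma_1-1)(\sigma_1\tau_1-1)=0$.
\end{corollary}

\end{document}
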